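\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\renewcommand{\qedsymbol}{$\blacksquare$}
\newcommand{\mfa}{\mathfrak{a}}
\newcommand{\mfc}{\mathfrak{c}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cX}{\mathcal{X}}

\begin{document}

\begin{center}
\Large\textbf{On the scattering theory of the classical hyperbolic Sutherland models for all root systems, and the classification of pure soliton systems}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We prove that the scattering map of the classical hyperbolic Sutherland model is factorized for every root system and every repulsive choice of the couplings. We also prove a converse for every irreducible finite reflection group of rank at least two, apart from the dihedral groups of order at least ten. Among the short-range repulsive potentials that are convex near their singularity, only the rational Calogero and the hyperbolic Sutherland potentials conserve the asymptotic momenta. In this class of potentials, this classifies the pure soliton systems of type $BC_n$ for all $n\ge2$.
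\end{abstract}

\section{Introduction}

A collision of three or more particles normally redistributes their momenta in a way that depends on the impact parameters. In a few integrable systems on the line the momenta are only permuted, and the positions are shifted as if the particles had met in pairs. Following Ruijsenaars \cite{Ru90}, these are called \emph{pure soliton systems}. The main examples are the Calogero--Moser--Sutherland models of type $A_n$ \cite{Mo,Ku,Ru88}. The models exist for every root system \cite{OP}, and they can be integrated by matrix diagonalization \cite{ST}. Pusztai proved that the scattering map is factorized for $C_n$ \cite{P1}, and later for $BC_n$ with three non-negative couplings \cite{P2}. Both proofs rest on Cauchy determinants, and we know of no corresponding result for the exceptional root systems. In the Discussion of \cite{P1} he also raised the problem of classifying the pure soliton systems of type $BC_n$.

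In this paper we treat both questions. Let $\Sigma$ be a crystallographic root system, possibly non-reduced, with Weyl group $W$. The hyperbolic Sutherland model is defined on a Weyl chamber by
\begin{equation}\label{HS}
H=\frac12|p|^2+\sum_{\alpha\in\Sigma_+}\frac{c_\alpha}{\sinh^2\ip{\alpha}{q}},
\end{equation}
with real $W$-invariant couplings. Put $c_{2\alpha}=0$ if $2\alpha\notin\Sigma$. The walls are impenetrable and repel at all distances precisely when
\begin{equation}\label{rep}
c_\alpha\ge0\quad\text{and}\quad 4c_\alpha+c_{2\alpha}>0
\qquad\text{for every indivisible root }\alpha.
\end{equation}
Theorem \ref{thm:suth} gives the scattering map for every $\Sigma$ in the whole range \eqref{rep}. This covers $E_6$, $E_7$, $E_8$, $F_4$, $G_2$, and also the $BC_n$ models with $c_{2\alpha}<0$. The proof extends to reflection groups a theorem of Hubacher \cite{Hu} for particles on the line, according to which conservation of the momenta implies factorization.

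Our main result, Theorem \ref{thm:class}, goes in the opposite direction. We replace $\sinh^{-2}$ by arbitrary short-range repulsive potentials, convex near the singularity, and show that conservation of the momenta forces the Calogero or the Sutherland form. The theorem applies to every irreducible reflection group of rank at least three, and to $A_2$ and $B_2$. It does not cover the dihedral groups $I_2(m)$ with $m\ge5$, among them $G_2$.

For identical particles on the full line this question goes back to Khimchenko and Sinai \cite{KS}. We claim no priority for the conclusion in type $A$, which we prove from our hypotheses because the other types depend on it. Collisions with a very fast particle were studied by Polterovich \cite{Po}. The known classifications of integrable Weyl-invariant potentials, such as \cite{OOS}, start from holomorphic potentials with polynomial integrals. We assume neither, and even the inverse square form of the singularity is a conclusion.

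Section 2 fixes the setting and constructs the wave maps. Section 3 proves the factorization, and Section 4 the classification. Section 5 lists what remains open. The Appendix proves the high energy expansion used in Section 4.

\section{Preliminaries}

\subsection{Group theoretic background}

Let $W$ be a finite reflection group on a Euclidean space $\mfa$, and let $R$ be the set of \emph{unit} normals of its mirrors. Fix an open chamber $\mfc$, with positive roots $R_+$ and longest element $w_0$, so that $w_0\mfc=-\mfc$. A set $J$ of simple roots determines a parabolic subgroup with positive roots $R_J^+$ and longest element $w_J$. The vector $\rho_J=\sum_{\alpha\in R_J^+}\alpha$ satisfies $\ip{\alpha}{\rho_J}>0$ for all $\alpha\in R_J^+$.

We call a smooth function $v$ on $(0,\infty)$ \emph{admissible} if
\begin{itemize}
\item[(A1)] $v'<0$, and $v(x)\to\infty$ as $x\to0$;
\item[(A2)] for some $\eps\in(0,1]$ and every $j\ge0$, $v^{(j)}(x)=O(x^{-1-\eps-j})$ as $x\to\infty$.
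\end{itemize}
Given admissible potentials $v_\alpha$ with $v_{w\alpha}=v_\alpha$ for $w\in W$, we consider on $\mfc\times\mfa$ the Hamiltonian
\begin{equation}\label{H}
H=\frac12|p|^2+V(q),\qquad V(q)=\sum_{\alpha\in R_+}v_\alpha(\ip{\alpha}{q}).
\end{equation}
Keeping only the terms with $\alpha\in R_J^+$ gives the \emph{$J$-subsystem}. The \emph{rational Calogero model} is the case $v_\alpha=g_\alpha^2x^{-2}$ with $g_\alpha\ne0$.

\subsection{The wave maps}

The following lemma is of a standard kind; compare \cite{Si,Hu,GZ}.

\begin{lemma}\label{lem:wave}
Every solution of \eqref{H} exists for all times. There are $q^\pm\in\mfa$ and $p^\pm\in\pm\mfc$ such that
\[
q(t)=q^\pm+tp^\pm+O(|t|^{-\eps}),\qquad p(t)=p^\pm+O(|t|^{-1-\eps})\qquad(t\to\pm\infty).
\]
The wave maps $(q(0),p(0))\mapsto(q^\pm,p^\pm)$ are symplectomorphisms onto $\mfa\times(\pm\mfc)$.
\end{lemma}

\begin{proof}
Conservation of energy bounds $p$ and keeps $q$ away from the walls, so the flow is complete. By time reversal we need only treat $t\to\infty$. For $\rho\in\mfc$ we have $\frac{d}{dt}\ip{\rho}{p}=\sum_{\alpha\in R_+}\ip{\alpha}{\rho}|v_\alpha'|$, so each $|v_\alpha'|$ is integrable in time. Hence $p^+$ exists. Since $q$ is Lipschitz, also $\ip{\alpha}{q}\to\infty$ for all $\alpha\in R_+$, and so $p^+\in\overline{\mfc}$.

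Suppose that the set $J$ of simple roots orthogonal to $p^+$ is non-empty. Then $y=\ip{\rho_J}{q}$ satisfies $y\to\infty$, $\dot y\to0$ and $\ddot y\ge-Ct^{-2-\eps}$. The last two properties give $\dot y\le Ct^{-1-\eps}$, contradicting the first. Thus $p^+\in\mfc$, and the asymptotics follow from (A2).

Conversely, let $(q^+,p^+)\in\mfa\times\mfc$. The solutions with these data are the curves $q^++tp^++z(t)$ with $z(t)\to0$ and
\[
z(t)=-\int_t^\infty(s-t)\nabla V\bigl(q^++sp^++z(s)\bigr)\,ds.
\]
For large $T$ the right hand side is a contraction of the unit ball of $C_b([T,\infty),\mfa)$. By (A2) it is smooth in $(z,q^+,p^+)$. So the wave map is bijective and has a smooth inverse. Moreover $(q-tp,p)\to(q^+,p^+)$ locally in $C^1$ as a function of $(q^+,p^+)$. The form $dq\wedge dp=d(q-tp)\wedge dp$ does not depend on $t$, so it equals $dq^+\wedge dp^+$.
\end{proof}

We say that \eqref{H} is a \emph{pure soliton system} if $p^+=w_0p^-$ for every solution. Equivalently, $p^+\in Wp^-$.

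\subsection{Scattering on a single wall}

Let $v$ be admissible. The solution of $\ddot x=-v'(x)$ with energy $k^2/2$ and turning time $0$ satisfies $x(t)=k|t|+\Delta(k)/2+o(1)$ as $|t|\to\infty$. This defines the \emph{phase shift} $\Delta(k)$. In general, the incoming asymptote $x^--kt$ goes over into $\Delta(k)-x^-+kt$. Define $\ell(k)$ by $v(\ell(k))=k^2/2$, and put
\[
\lambda(k)=k\ell(k),\qquad h(x)=xv'(x)+2v(x),\qquad M(k)=k\int_{-\infty}^\infty h(x(t))\,dt.
\]
Integrating the identity $\frac{d}{dt}(x\dot x)=k^2-h$, and substituting $x=\ell(\kappa)$ in the definition of $M$, we obtain
\begin{equation}\label{M}
M(k)=-k^2\Delta(k)=-2k\int_0^k\frac{\kappa\lambda'(\kappa)}{\sqrt{k^2-\kappa^2}}\,d\kappa.
\end{equation}
Hence $\Delta=\Theta'$, where $\Theta$ and $\lambda$ are related by the Abel transforms
\begin{equation}\label{abel}
\Theta(k)=2\int_0^1\frac{\lambda(ks)}{\sqrt{1-s^2}}\,ds,\qquad
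\frac1k\int_0^k\lambda(\kappa)\,d\kappa=\frac1\pi\int_0^1\frac{s\,\Theta(ks)}{\sqrt{1-s^2}}\,ds.
\end{equation}
All these integrals converge by (A2). Since $\ell$ decreases, $\Theta(k)\ge2k\ell(k)$. The function $\Xi(k)=\int_0^k\Theta$ is therefore increasing, and
\begin{equation}\label{Xi}
\Xi(k)\ge k^2\ell(k),\qquad k^2\,\Xi''(k)=-M(k).
\end{equation}
Each of these functions inherits the subscript of its potential.

\section{Temporal asymptotics}

\subsection{Well separated collisions}

Call $(\xi,\eta)\in\overline{\mfc}\times\mfa$ \emph{generic} if $\eta$ lies on no mirror and no point $\xi+t\eta$ with $t>0$ lies on two mirrors. For fixed $\xi$ this holds for all $\eta$ outside finitely many hyperplanes. For fixed $\eta$ off the mirrors it holds for almost all $\xi\in\mfc$.

\begin{lemma}\label{lem:billiard}
Let $(\xi,\eta)$ be generic, with $\xi\in\mfc$ and $\eta\in w\mfc$. Let $\xi_L\to\xi$ and $\eta_L\to\eta$ as $L\to\infty$. Then the solution with initial data $(L\xi_L,\eta_L)$ satisfies
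\[
wp^+=\eta_L+o(L^{-1}),\qquad
wq^+=L\xi_L-\sum_{\beta\in R_+,\ \ip{\beta}{\eta}<0}\Delta_\beta(-\ip{\beta}{\eta})\,\beta+o(1).
\]
\end{lemma}

\begin{proof}
The ray $\xi+t\eta$ crosses the mirrors of the roots $\beta_1,\dots,\beta_r$ in this sum at times $t_1<\dots<t_r$. Put $w^{(i)}=s_{\beta_i}\cdots s_{\beta_1}$, so that $w^{(r)}=w$. Choose $0=\tau_0<t_1<\tau_1<\dots<t_r<\tau_r$. We show by induction that at time $t=L\tau_i$
\[
w^{(i)}p=\eta_L+o(L^{-1}),\qquad
w^{(i)}q=L\xi_L+t\eta_L-\sum_{l\le i}\Delta_{\beta_l}(-\ip{\beta_l}{\eta})\beta_l+o(1).
\]
The curve $w^{(i-1)}q$ moves in the chamber $w^{(i-1)}\mfc$ under the invariant extension of $V$, and $\beta_i$ is an inward normal of this chamber. On $[L\tau_{i-1},L\tau_i]$ compare it with the solution for the single potential $v=v_{\beta_i}$ that has the same data at time $L\tau_{i-1}$. This reference solution stays at distance at least $cL$ from all other mirrors. As long as the two curves are within distance $1$, the neglected force is therefore $O(L^{-2-\eps})$.

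It follows that the components parallel to the mirror differ by $o(L^{-1})$ in momentum and $o(1)$ in position. The energies $e=\dot x^2/2+v(x)$ of the normal coordinate $x$ differ by $o(L^{-1})$. Fix $X$ with $v(X)<\ip{\beta_i}{\eta}^2/4$. In the region $x\ge X$ the speeds $\sqrt{2e-2v(x)}$ at equal $x$ differ by $o(L^{-1})$, so the travel times over distances $O(L)$ differ by $o(1)$. The region $x\le X$ is traversed in bounded time, and there continuous dependence applies. Thus the two curves stay $o(1)$ apart on the whole interval, and their final momenta differ by $o(L^{-1})$.

The outgoing asymptote of the reference solution, reflected by $s_{\beta_i}$, is its incoming asymptote translated by $-\Delta_{\beta_i}\beta_i$. As $\Delta_{\beta_i}$ is continuous, the induction step is complete. After time $L\tau_r$ the force is $O(t^{-2-\eps})$. It changes $p$ by $O(L^{-1-\eps})$ and $q-tp$ by $O(L^{-\eps})$.
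\end{proof}

\begin{lemma}\label{lem:sub}
Every $J$-subsystem of a pure soliton system is a pure soliton system.
\end{lemma}

\begin{proof}
Fix $\xi\in\overline{\mfc}$ orthogonal to exactly those positive roots that lie in $R_J^+$. Let $z(t)$ be a solution of the subsystem whose asymptotic momenta $\pi^\pm$ make both pairs $(\xi,\pm\pi^\pm)$ generic. Such solutions are dense by Lemma \ref{lem:wave}. Let $(q_L,p_L)$ be the solution of the full system with initial data $(z(0)+L\xi,\dot z(0))$.

On every interval $[0,T]$ we have $q_L-L\xi\to z$ in $C^1$. Fix $\tau>0$ so small that $q_L$ stays at distance at least $cL$ from the mirrors outside the subsystem until time $L\tau$. For large $T$, a continuity argument shows that on $[T,L\tau]$ the curve $q_L$ recedes linearly from the mirrors of the subsystem, while $p_L$ changes by $O(T^{-1-\eps}+L^{-1-\eps})$. Hence $q_L(L\tau)/L\to\xi+\tau\pi^+\in\mfc$ and $p_L(L\tau)\to\pi^+$. By Lemma \ref{lem:billiard}, $p_L^+$ tends to a point of $W\pi^+$. Likewise $p_L^-$ tends to a point of $W\pi^-$. So $\pi^+\in W\pi^-$, and by continuity this holds for every solution of the subsystem.

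Adding $N\xi$ to the initial momentum adds $N\xi$ to $\pi^\pm$. For large $N$, the conjugate vectors $\pi^++N\xi$ and $w_J\pi^-+N\xi$ both lie in $\mfc$. They are therefore equal.
\end{proof}

\subsection{Asymptotic phases and momenta}

In type $A$, the factorization in the next theorem is due to Hubacher \cite{Hu}.

\begin{theorem}\label{thm:fact}
Suppose that for the system \eqref{H} the momentum $p^+$ depends only on $p^-$. Then the system is a pure soliton system, and its scattering map is
\begin{equation}\label{fact}
p^+=w_0p^-,\qquad q^+=w_0q^-+\sum_{\alpha\in R_+}\Delta_\alpha(\ip{\alpha}{p^+})\,\alpha.
\end{equation}
\end{theorem}

\begin{proof}
Given $\eta\in-\mfc$, choose $\xi\in\mfc$ with $(\xi,\eta)$ generic. Apply Lemma \ref{lem:billiard}, in both time directions, to the solution with initial data $(L\xi,\eta)$. As $L\to\infty$ we get $p^-\to\eta$, $p^+\to w_0\eta$ and
\begin{equation}\label{lim}
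w_0q^+-q^-\to-\sum_{\beta\in R_+}\Delta_\beta(-\ip{\beta}{\eta})\beta.
\end{equation}
Since $p^+$ is a continuous function of $p^-$, it follows that $p^+=w_0p^-$ for all solutions. The scattering map is symplectic, so $d(w_0q^+-q^-)\wedge dp^-=0$. This says in particular that $w_0q^+-q^-$ is independent of $q^-$. Its value is therefore the limit in \eqref{lim}. Apply $w_0$ and substitute $\alpha=-w_0\beta$.
\end{proof}

We use one published result, the classical integrability theorem of Heckman and Opdam; see \cite[Section 2]{CHL}. \emph{For any invariant couplings and any homogeneous $W$-invariant polynomial $f$, the system \eqref{HS} has a first integral $I_f$ that is a polynomial in $p$ and the functions $\coth\ip{\alpha}{q}$, and whose part of top degree in $p$ is $f(p)$.} The same holds for the rational Calogero model of any finite reflection group, with $\ip{\alpha}{q}^{-1}$ in place of $\coth\ip{\alpha}{q}$; see \cite[Section 6]{Et}.

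\begin{theorem}\label{thm:suth}
Let $\Sigma$ be any crystallographic root system, and let the couplings satisfy \eqref{rep}. Then the wave maps of \eqref{HS} are symplectomorphisms onto $\mfa\times(\pm\mfc)$, and the scattering map is given by $p^+=w_0p^-$ and
\[
q^+=w_0q^-+\sum_{\alpha}\frac{\alpha}{2|\alpha|^2}
\ln\left(1+\frac{(4c_\alpha+2c_{2\alpha})|\alpha|^2}{\ip{\alpha}{p^+}^2}
+\frac{4c_\alpha^2|\alpha|^4}{\ip{\alpha}{p^+}^4}\right),
\]
where $\alpha$ runs over the indivisible positive roots. For the rational Calogero model of any finite reflection group, $(q^+,p^+)=(w_0q^-,w_0p^-)$.
\end{theorem}

\begin{proof}
Let $\alpha$ be indivisible and $a=|\alpha|$. The potential of its mirror is
\[
v(x)=\frac{c_\alpha+c_{2\alpha}/4}{\sinh^2ax}-\frac{c_{2\alpha}/4}{\cosh^2ax},
\]
which is admissible exactly under \eqref{rep}.

Let $\tilde f(p)$ be the limit of $I_f$ as all $\ip{\alpha}{q}\to+\infty$. It is a polynomial with top part $f$, and $\tilde f(p^+)=I_f=\tilde f(p^-)$ along every solution. Evaluating $I_f$ on the solutions of Lemma \ref{lem:billiard} gives $\tilde f(\eta)=\tilde f(w^{-1}\eta)$ for $\eta\in w\mfc$. So $\tilde f$ is $W$-invariant. By induction on the degree, the $\tilde f$ span all invariant polynomials, and these separate the orbits. Thus $p^+\in Wp^-$, and Theorem \ref{thm:fact} applies.

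It remains to find $\Delta$. With $z=\cosh2ax$ the energy equation becomes
\[
\dot z^2=4a^2k^2\Bigl(\bigl(z-2c_\alpha k^{-2}\bigr)^2-Z^2\Bigr),\qquad
Z^2=1+\frac{4c_\alpha+2c_{2\alpha}}{k^2}+\frac{4c_\alpha^2}{k^4}.
\]
Hence $z=2c_\alpha k^{-2}+Z\cosh2akt$ with $Z>0$, and $\Delta(k)=a^{-1}\ln Z$. The rational case is the same, with $h=0$ and hence $\Delta=0$.
\end{proof}

\begin{remark}
For $\Sigma=C_n$, with coupling $g^2$ on $e_a\pm e_b$ and $g_2^2/2$ on $2e_c$, we recover Theorem 3 of \cite{P1}. The factor $1/2$ is the one produced by the Lax matrix of \cite{P1}, and it agrees with \cite{P2}. It is missing from the Hamiltonian displayed in the preprint version of \cite{P1}.
\end{remark}

\section{Classification of the pure soliton systems}

From now on we assume in addition that
\begin{itemize}
\item[(A3)] each $v_\alpha$ is convex on some interval $(0,d]$.
\end{itemize}
By Lemma \ref{lem:sub}, the main work lies in rank two. In Subsections 4.1--4.3, $\mfa$ is a plane, $W$ is dihedral of order $2m$ with $m\in\{3,4\}$, and \eqref{H} is a pure soliton system.

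\subsection{An exact identity and its high energy limit}

The chamber is a sector of angle $\gamma=\pi/m$. We number its walls and their potentials by $j$ modulo $2$; if $m=3$, then $v_0=v_1$. For wall $j$, let $y$ be the coordinate along the wall, measured from the vertex, and $x$ the inward normal coordinate. Put
\[
v_\pm=v_{j+1}(y\sin\gamma\pm x\cos\gamma),\qquad D=v_+-v_-,\qquad
F_j=v_j'(x)D+2v_j(x)\,\partial_xD,
\]
and let $v_\pm'$ denote $v_{j+1}'$ at the same arguments. Near the wall, $D$ is smooth and odd in $x$.

For $m=3$ consider
\[
I_j=p_y^3-3p_x^2p_y+3\bigl(v_++v_--2v_j(x)\bigr)p_y-3\sqrt3\,Dp_x.
\]
Direct computation gives $I_1=-I_0$ and
\[
\dot I_j=3\sqrt3\,G_j,\qquad G_j=F_j-v_+v_-'-v_-v_+'.
\]
In this case we set $\Gamma=G_0=-G_1$.

For $m=4$ consider
\[
I_j=(p_xp_y+D)^2+\bigl(p_x^2+2v_j(x)\bigr)\bigl(p_y^2+2v_j(y)\bigr)-p_x^2p_y^2.
\]
Here direct computation gives $\dot I_j=-2\theta_j(\dot q)$, with the one-form
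\[
\theta_j=F_j\,dy+\tilde F_j\,dx,\qquad \tilde F_j=v_j'(y)D+2v_j(y)\,\partial_yD.
\]
Also $I_0+I_1=H^2-2\Pi$, where $\Pi=(v_++v_-)(v_j(x)+v_j(y))$ does not depend on $j$. Hence $\theta_0+\theta_1=d\Pi$. Choose a smooth function $\chi$ of the polar angle, equal to $0$ near wall $0$ and to $1$ near wall $1$, and set $\Gamma=(\theta_0-d(\chi\Pi))(\dot q)$.

In both cases $I_0$ tends, as $t\to\pm\infty$, to an invariant polynomial evaluated at $p^\pm$. So along every solution
\begin{equation}\label{exact}
\int_{-\infty}^\infty\Gamma\,dt=0.
\end{equation}
Near wall $j$, away from the vertex, $\Gamma$ equals $(-1)^j\dot y^{\,m-3}F_j$ plus a term that is smooth up to the wall.

At high energy a solution approaches a billiard path, which unfolds to a straight line. Fix $\varphi\in(0,\gamma)$ and $b>0$, and for $0\le j<m$ put
\[
\varphi_j=\varphi+j\gamma,\qquad\omega_j=\sin\varphi_j,\qquad y_j=b/\omega_j.
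\]
We use the line at distance $b$ from the vertex whose $j$th crossing corresponds to the point $y=y_j$ of wall $j$. At unit speed, its normal speed there is $\omega_j$ and its tangential velocity is $-\cos\varphi_j$. Define
\begin{gather*}
e_j=(-1)^j\omega_j^{-1}(-\cos\varphi_j)^{m-3},\qquad
K_j(b)=2e_j\cos\gamma\;v_{j+1}'(y_j\sin\gamma),\\
\cS(P)=\sum_{j=0}^{m-1}K_j(b)M_j(P\omega_j).
\end{gather*}

If $v_j=O(x^{-2})$ at the origin and $\mu_j\in\mathbb R$, we extend $v_j$ to the even distribution
\[
T_j(f)=\mu_jf(0)+\int_0^\infty v_j(x)\bigl(f(x)+f(-x)-2f(0)\bigr)\,dx.
\]
For $m=3$ we take $\mu_0=\mu_1$. Each term of $\Gamma$ is a product of functions of two independent linear forms. Replacing $v_j$ by $T_j$, and extending $\chi$ invariantly, thus gives a $W$-invariant distribution $\Gamma[T]$ on the punctured plane. The following lemma is proved in the Appendix.

\begin{lemma}\label{lem:high}
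Fix $\varphi$ and $b$, and let $P\to\infty$.
\begin{itemize}
\item[\rm(a)] $\cS(P)=O\bigl(1+\int_1^P\kappa\,\ell(\kappa)^2\,d\kappa\bigr)$, where $\ell=\max(\ell_0,\ell_1)$.
\item[\rm(b)] If both $v_j$ are $O(x^{-2})$ at the origin, then $M_j(P)=O(P)$ and $\cS(P)=O(1)$.
\item[\rm(c)] If moreover $M_j(P)=O(1)$ and $P\lambda_j'(P)\to0$ for both $j$, then $\cS(P)$ has a limit $\cS(\infty)$. The integral of $\Gamma[T]$ along the line then equals $\sum_jK_j(b)\mu_j-\cS(\infty)$.
\end{itemize}
\end{lemma}

\subsection{The singularity at the wall}

Put $u_j(x)=\int_x^\infty v_j$. Given functions $Y_0,Y_1$ on $(0,\infty)$, write $Z_j=Y_j(P\omega_j)\,u_{j+1}(b/\omega_j)$ and
\[
\cL[Y]=\begin{cases}
\omega_1Z_1-\omega_0Z_0-\omega_2Z_2,&m=3,\\
\omega_0\omega_2(Z_2-Z_0)+\omega_1\omega_3(Z_1-Z_3),&m=4.
\end{cases}
\]
For $m=3$ we have $\omega_1=\omega_0+\omega_2$. For $m=4$ we have $\omega_2>\omega_0$ and $\omega_1>\omega_3$.

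The linear span of the vectors $(K_j(b))_j\in\mathbb R^m$, $b>0$, is closed. It therefore contains their integrals $\int_{b'}^\infty(b-b')K_j(b)\,db$. Up to a common non-zero factor, these are $(-1)^j\omega_j\cos^{m-3}\varphi_j\;u_{j+1}(b'\sin\gamma/\omega_j)$. Consequently, for fixed $\varphi$ and $b$, $\cL[M]$ is a finite linear combination of sums $\cS$ belonging to various values of $b$. So $\cL[M]$ obeys the bounds of Lemma \ref{lem:high}, and it converges in case (c).

\begin{lemma}\label{lem:core}
Both potentials are $O(x^{-2})$ at the origin.
\end{lemma}

\begin{proof}
Put $z(P)=1+\int_1^P\ell^2$. By \eqref{Xi}, $\partial_P^2\cL[\Xi]=-P^{-2}\cL[M]$. Integrating Lemma \ref{lem:high}(a) twice gives $\cL[\Xi]=O(Pz(P))$.

On the other hand, the $\Xi_j$ are positive and increasing, and the $u_j$ are strictly decreasing. Hence $\cL[\Xi]\ge c\,\Xi_1(P\omega_1)$ if $m=3$, and $\cL[\Xi]\ge c\,(\Xi_0(P\omega_2)+\Xi_1(P\omega_1))$ if $m=4$, with $c>0$. By \eqref{Xi} it follows that $\ell(P)\le Cz(P)/P$, and so $z'\le C^2z^2/P^2$.

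If $z$ were unbounded, integration over $[P,\infty)$ would give $z(P)\ge P/C^2$. This is impossible, since $\ell\to0$ implies $z=o(P)$. Thus $z$ is bounded and $\ell(P)=O(1/P)$.
\end{proof}

\begin{lemma}\label{lem:hom}
Let $X_0,X_1$ satisfy $|X_j(k)|\le C\max(1,k^{3/2})$, with $X_0=X_1$ if $m=3$. Suppose that $\cL[X]=0$ for all $P,b,\varphi$, and that $X_0,X_1$ do not both vanish identically. Then $m=4$, and for some $s\in(0,1]$ the $v_j$ are multiples of $x^{-1-s}$, while the $X_j$ are non-zero multiples of $k^{2-s}$ of opposite signs.
\end{lemma}

\begin{proof}
Replace $b$ by $b/P$, and write $p_j=P\omega_j$ and $\cX_j(k)=X_j(k)u_{j+1}(b/k)$. The $\cX_j$ are locally bounded, tend to $0$ as $k\to0$, and are $O(k^{5/2})$ at infinity by Lemma \ref{lem:core}.

If $m=3$, the equation says that $k\cX_0(k)$ is additive on $(0,\infty)$. Being locally bounded, it is linear. So $\cX_0$ is constant, hence zero, which was excluded.

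If $m=4$, then for all $0<p_0<p_2$, with $p_1=(p_2+p_0)/\sqrt2$ and $p_3=(p_2-p_0)/\sqrt2$,
\[
p_0p_2\bigl(\cX_0(p_2)-\cX_0(p_0)\bigr)+p_1p_3\bigl(\cX_1(p_1)-\cX_1(p_3)\bigr)=0.
\]
This equation is symmetric in $\cX_0$ and $\cX_1$, and it shows that both are locally Lipschitz. Letting $p_3\to0$ gives $k\cX_j'(k)=-\cX_{j+1}(\sqrt2k)$, so both are smooth. Now take $p_1=k+t$ and $p_3=k-t$:
\[
\cX_0(\sqrt2t)=\cX_0(\sqrt2k)+\frac{k^2-t^2}{2kt}\bigl(\cX_1(k+t)-\cX_1(k-t)\bigr).
\]
The coefficient of $t^2$ on the right is $k\cX_1'''/6-\cX_1'/k$, and it must be independent of $k$. Hence $\cX_1$ is a combination of $k^{-1},1,k^2,k^4$. The behavior at $0$ and $\infty$ leaves only $k^2$. Therefore
\[
X_1(k)u_0(b/k)=A(b)k^2=-X_0(k)u_1(b/k)
\]
for some function $A$. It is not identically zero, so it vanishes nowhere. Thus $u_0(b/k)/u_0(b)$ is independent of $b$, and $u_0$ is a multiple of a power $x^{-s}$. We have $s>0$ by decay and $s\le1$ by Lemma \ref{lem:core}. The remaining claims follow from the last display.
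\end{proof}

\begin{lemma}\label{lem:mass}
The limits $g_j^2=\lim_{x\to0}x^2v_j(x)\ge0$ and $\mu_j=\lim_{k\to\infty}M_j(k)$ exist and are finite. For these $\mu_j$, the integral of $\Gamma[T]$ vanishes along every line that misses the vertex and is parallel to no mirror.
\end{lemma}

\begin{proof}
Suppose first that $|M|=\max_j|M_j|$ is unbounded on $[1,\infty)$. We use the device of P\'olya peaks. Since $|M|(k)=O(k)$, the function $|M|(k)/\max(1,k/n)^{3/2}$ attains its maximum over $k\ge1$ at some $Q_n$. Then $|M|(Q_n)\to\infty$, $Q_n\to\infty$, and
\[
|M|(kQ_n)\le|M|(Q_n)\max(1,k^{3/2})\qquad(kQ_n\ge1).
\]
Let $X_j(k)$ be the limit of $M_j(kQ_n)/|M|(Q_n)$ along a free ultrafilter. Then $\max_j|X_j(1)|=1$, and $\cL[X]=0$ by Lemma \ref{lem:high}(b). So the conclusion of Lemma \ref{lem:hom} holds. But then $h_j=(1-s)v_j\ge0$, whence $M_j\ge0$, and $X_0,X_1$ cannot have opposite signs. This contradiction shows that the $M_j$ are bounded at infinity.

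Consequently $\Theta_j'=O(k^{-2})$, and $\Theta_j$ has a finite limit. By \eqref{abel}, $k^{-1}\int_0^k\lambda_j$ tends to some $\lambda_j^\infty\ge0$. In the variable $E=k^2/2$ this reads $\int_0^E\ell_j\,dE=(\lambda_j^\infty+o(1))\sqrt{2E}$. Both $\ell_j$ and, by (A3), $d\ell_j/dE$ are eventually monotone, so this relation may be differentiated twice. We obtain $k\ell_j\to\lambda_j^\infty$ and $k^2\ell_j'\to-\lambda_j^\infty$. Hence $x^2v_j\to(\lambda_j^\infty)^2/2$ and $k\lambda_j'\to0$, and Lemma \ref{lem:high}(c) applies.

Given two sequences $Q_n,Q_n'\to\infty$, let $X_j(k)$ be the ultrafilter limit of $M_j(kQ_n)-M_j(kQ_n')$. These functions are bounded and satisfy $\cL[X]=0$. Since $k^{2-s}$ is unbounded, Lemma \ref{lem:hom} gives $X_j=0$. Thus $M_j$ converges to some $\mu_j$, and $\cS(\infty)=\sum_jK_j\mu_j$. The line integral therefore vanishes. All the lines in the statement are obtained by applying $W$ and by interchanging the numbering of the walls.
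\end{proof}

\subsection{Solving the functional equations}

\begin{lemma}\label{lem:local}
In the open chamber, for $j=0,1$,
\begin{equation}\label{local}
F_j=v_+v_-'+v_-v_+'\quad(m=3),\qquad\qquad\partial_xF_j=\partial_y\tilde F_j\quad(m=4).
\end{equation}
\end{lemma}

\begin{proof}
Let $\cG[T]$ be $G_0$ if $m=3$, and the coefficient of $d\theta_0=-d\theta_1$ if $m=4$, with $T_j$ in place of $v_j$. We must show that it vanishes in the chamber. It is a distribution on the whole plane, namely a linear combination of products
\[
T_\alpha^{(r)}(\ip{\alpha}{q})\,T_\beta^{(r')}(\ip{\beta}{q}),\qquad\alpha\ne\pm\beta,\quad r+r'=m-2.
\]
Each $T_j$ is the sum of a compactly supported distribution and an integrable function. Its Fourier transform
\[
\hat T_j(\kappa)=\mu_j-2\int_0^\infty v_j(x)(1-\cos\kappa x)\,dx
\]
is even and continuous, and $\hat T_j(\kappa)/|\kappa|\to-\pi g_j^2$ at infinity.

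By Lemma \ref{lem:mass}, the Radon transform of $\cG[T]$ in any direction not parallel to a mirror is supported at $b=0$. For $m=4$ we use here that it is, up to sign, the $b$-derivative of the line integral of $\theta_0$. By the Fourier slice theorem, $\hat\cG(r\xi)$ is then a polynomial in $r$, for all $\xi$ outside finitely many lines. It has the form $r^{m-2}\Phi(r)$, with $\Phi$ even, continuous and $O(r^2)$. Hence
\[
\Phi(r)=\Phi(0)+r^2\lim_{r'\to\infty}\Phi(r')/r'^2.
\]
The first term arises by replacing each $\hat T_j$ by $\mu_j$, and the second by replacing it by $-\pi g_j^2|\kappa|$. In other words,
\[
\cG[T]=\cG[\mu_j\delta]+\cG[g_j^2\,\mathrm{f.p.}\,x^{-2}].
\]
The first summand is supported at the vertex. Off the mirrors, the second is a homogeneous rational function of negative degree. It has no pole along any mirror, because for the rational potential $F_j=2g_j^2(x\partial_xD-D)/x^3$ is regular at $x=0$. So it vanishes off the mirrors.
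\end{proof}

For $m=3$, \eqref{local} is Calogero's functional equation \cite{Ca}. We solve both equations by averaging far out along a wall.

\begin{lemma}\label{lem:two}
Either both potentials are positive multiples of $x^{-2}$, or there is $a>0$ such that the following holds. If $m=3$, then $v_0=B/\sinh^2ax$. If $m=4$, then with a suitable numbering of the walls
\begin{equation}\label{BC}
v_0=\frac{B}{\sinh^2(\sqrt2ax)},\qquad
v_1=\frac{B'}{\sinh^2(ax)}+\frac{B''}{\sinh^2(2ax)},\qquad B'>0.
\end{equation}
\end{lemma}

\begin{proof}
Let $r_j\in[0,\infty]$ be the supremum of the $r\ge0$ with $\int_1^\infty|v_j'|e^{rx}dx<\infty$. Fix $j$, and put $c=\cot\gamma$, $\nu=r_{j+1}\sin\gamma$ and $\phi(y)=-v_{j+1}'(y\sin\gamma)>0$. Then
\[
D=-\sin\gamma\int_{-cx}^{cx}\phi(y+t)\,dt.
\]
Fix $0<x_1<x_2$ and a large $Y$. For a positive weight $\rho$ write $\langle f\rangle=\int_Y^\infty\rho(y)f(y)\,dy$. We average \eqref{local}: at $x=x_2$ if $m=3$, and after integration over $[x_1,x_2]$ if $m=4$. In the latter case we integrate by parts in $y$. This gives
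\begin{equation}\label{avg}
\begin{aligned}
\langle F_j\rangle\big|_{x=x_2}&=\langle v_+v_-'+v_-v_+'\rangle\big|_{x=x_2}&&(m=3),\\
\langle F_j\rangle\Big|_{x_1}^{x_2}&=-\int_{x_1}^{x_2}\Bigl(\rho(Y)\tilde F_j(x,Y)+\langle\tilde F_j\,\rho'/\rho\rangle\Bigr)dx&&(m=4).
\end{aligned}
\end{equation}
The integrands $v_+v_-'+v_-v_+'$ and $\tilde F_j$ are bounded by
\[
\eta(Y)\Bigl(\phi(y+cx)+\phi(y-cx)+\int_{-cx}^{cx}\phi(y+t)\,dt\Bigr),
\]
where $\eta(Y)\to0$ as $Y\to\infty$.

Suppose that $\nu=\infty$. Take $\rho=e^{ny}/\int_1^\infty e^{ny}\phi\,dy$ and let $n\to\infty$. The denominator grows faster than any exponential in $n$. So $\langle\phi(\cdot+t)\rangle=e^{-nt}(1+o(1))$ uniformly for $|t|\le cx_2$, and the boundary term in \eqref{avg} tends to zero. Dividing \eqref{avg} by $e^{ncx_2}$ and passing to the limit gives $v_j(x_2)\le C\eta(Y)$. This is false for large $Y$. Hence $\nu<\infty$.

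For $\delta,L>0$ the weight $e^{\nu y}/(e^{\delta(y-2L)}+e^{-\delta y})$ has logarithmic derivative within $\delta$ of $\nu$. Its integral against $\phi$ over $[1,\infty)$ is finite. As $L\to\infty$ the weight increases to $e^{(\nu+\delta)y}$, so this integral tends to infinity. After normalizing, we obtain weights $\rho_n$ with
\[
\int_1^\infty\rho_n\phi\,dy=1,\qquad\rho_n\to0\ \text{locally uniformly},\qquad\rho_n'/\rho_n\to\nu\ \text{uniformly}.
\]
For these, $\langle\phi(\cdot+t)\rangle\to e^{-\nu t}$ locally uniformly in $t$, for every $Y$. Let $n\to\infty$ and then $Y\to\infty$ in \eqref{avg}. The right hand sides disappear, and we get
\[
v_j'S+2v_jS'=C_j,\qquad S(x)=\frac{\sinh a_jx}{a_j},\qquad a_j=c\nu=r_{j+1}\cos\gamma.
\]
Here $C_j$ is a constant, which is zero if $m=3$, and $S(x)=x$ if $a_j=0$.

Thus $(v_jS^2)'=C_jS$. If $a_j=0$, decay forces $v_j=B_jx^{-2}$. Then $r_j=0$, so $a_{j+1}=0$ and the other potential is rational too. Otherwise, for both $j$,
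\[
v_j=\frac{A_j\cosh a_jx+B_j}{\sinh^2a_jx},
\]
with $A_j=0$ if $m=3$. This settles $m=3$.

Let $m=4$. Then $r_j=a_j=r_{j+1}/\sqrt2$ if $A_j\ne0$, and $r_j=2a_j=\sqrt2\,r_{j+1}$ if $A_j=0$. So exactly one $A_j$ vanishes, say $A_0$. Then $a_1=\sqrt2a_0$, and $A_1>0$ because $v_1>0$. The identity $\sinh^{-2}(t/2)=2(\cosh t+1)\sinh^{-2}t$ gives \eqref{BC} with $a=a_1/2$.
\end{proof}

\subsection{Arbitrary rank}

\begin{theorem}\label{thm:class}
Let $W$ be an irreducible finite reflection group of rank at least two, not of type $I_2(m)$ with $m\ge5$. Let the potentials of \eqref{H} be $W$-invariant and satisfy {\rm(A1)--(A3)}. The following are equivalent.
\begin{itemize}
\item[\rm(i)] The momentum $p^+$ depends only on $p^-$.
\item[\rm(ii)] The system is a pure soliton system, with the factorized scattering map \eqref{fact}.
\item[\rm(iii)] The system is either a rational Calogero model, or a hyperbolic Sutherland model \eqref{HS} satisfying \eqref{rep}, for a root system $\Sigma$ of arbitrary overall scale with Weyl group $W$.
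\end{itemize}
\end{theorem}

\begin{proof}
By Theorems \ref{thm:fact} and \ref{thm:suth}, only (ii)$\Rightarrow$(iii) remains. By Lemma \ref{lem:sub}, each edge of the Coxeter graph carries a pure soliton system of rank two. The labels of the edges are $3$, $4$ or $5$. An edge with an odd label joins conjugate roots, and the graph is connected. So by Lemma \ref{lem:two} either all potentials are rational, or none is. Assume the latter. The potential at each end of an edge labelled $3$ then has the form $B/\sinh^2ax$.

In types $A$, $D$, $E$ there is a single orbit of roots, and we obtain \eqref{HS}. In type $B_2$, \eqref{BC} is the $BC_2$ model. In type $B_n$ with $n\ge3$, consider the potential of the mirrors $q_a=\pm q_b$. If it is the $v_0$ of \eqref{BC}, we obtain the $BC_n$ model. If it is $v_1$, then $B''=0$ and we obtain the $C_n$ model. In type $F_4$ every node lies on an edge labelled $3$. Hence $B''=0$, and the two scales have ratio $\sqrt2$, as required. In all cases \eqref{rep} follows from (A1).

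For $H_3$ and $H_4$, we must show that $v=B/\sinh^2ax$ does not give a pure soliton system of type $I_2(5)$. We use a symmetric collision, an idea that, as we recall it, also occurs in \cite{KS}. Let $e$ be the unit vector bisecting the chamber, and let $\tau=(1+\sqrt5)/2$. The five numbers $\omega_\alpha=\ip{\alpha}{e}$ are $\frac1{2\tau},\frac\tau2,1,\frac\tau2,\frac1{2\tau}$, and their sum is $2\tau$. The bisector carries a one-dimensional motion with the admissible potential $U(s)=\sum_\alpha v(\omega_\alpha s)$.

For a pure soliton system, \eqref{fact} gives $\Delta_U(k)=\sum_\alpha\omega_\alpha\Delta(\omega_\alpha k)$. Both $\Theta_U$ and $\Theta$ tend to zero with $k$, so $\Theta_U(k)=\sum_\alpha\Theta(\omega_\alpha k)$. By \eqref{abel},
\[
\ell_U(k)=\sum_\alpha\omega_\alpha\,\ell(\omega_\alpha k).
\]
As $k\to0$ we have $2a\ell(k)=\ln(8B/k^2)+o(1)$ and $2a\ell_U(k)=2\tau\ln(16B/k^2)+o(1)$. Therefore $\tau\ln2=-\sum_\alpha\omega_\alpha\ln\omega_\alpha$, which simplifies to $\tau^\tau=2$. But $\tau^\tau>1.6^{3/2}>2$.
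\end{proof}

\section{Discussion}

Theorem \ref{thm:suth} describes the scattering of all repulsive hyperbolic Sutherland models. Theorem \ref{thm:class} answers, under (A1)--(A3), the question raised in \cite{P1}: for $n\ge2$ the pure soliton systems of type $BC_n$ are the rational Calogero and the hyperbolic Sutherland models. It also shows that $H_3$ and $H_4$ admit only the rational model.

The natural complete statement would be Theorem \ref{thm:class} for every irreducible group of rank at least two, and we have not proved it. For $I_2(m)$ with $m\ge5$ the relevant invariant has degree $m$, so the analogue of $\Gamma$ is at least quadratic in the velocities, and Section 4 does not apply as it stands. Thus for $G_2$ we obtain the factorization but not the converse. We also do not know whether (A3) can be dropped, or what happens for long-range potentials.

The proof of Theorem \ref{thm:fact} uses no Lax matrix, only the conservation of momenta and the behavior of well separated collisions. It would be interesting to adapt it to the hyperbolic van Diejen system with five couplings. A subfamily with two couplings was treated in \cite{P3}.

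\appendix
\section{Appendix}
\renewcommand{\theequation}{A.\arabic{equation}}
\setcounter{equation}{0}

Here we prove Lemma \ref{lem:high}. Constants may depend on $\varphi$, $b$ and the potentials. For $r=0,1,2$ put
\[
N_r=\sum_{j=0,1}\int_0^1x^r\min(v_j(x),P^2)\,dx.
\]
These are bounded below by a positive constant, and $N_2\le N_1$, $N_0=o(P^2)$. A function $g$ with $0\le g\le P^2$ satisfies $(\int g)^2\le2P^2\int xg$, so $N_0^2=O(P^2N_1)$. Integration over level sets gives $N_1=O(1+\int_1^P\kappa\ell^2d\kappa)$, with $\ell=\max(\ell_0,\ell_1)$. Under the hypothesis of (b) we have $N_0=O(P)$ and $N_2=O(1)$.

Choose $d\in(0,1)$ so small that both potentials are convex on $(0,2d]$, and that the billiard path comes within $2d$ of the walls only on $m$ disjoint arcs around its reflection points.

\medskip\noindent
\textbf{Estimates for one wall.}
Let $v$ be one of the potentials, and let $k$ be comparable to $P$. From now on write $\ell=\ell(k)$ and $\ell_*=\ell(k/2)$ for this potential, and put
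\[
d\sigma=(1-2v/k^2)^{-1/2}dx,\qquad\sigma(x)=\int_\ell^xd\sigma.
\]
On $[\ell,\ell_*]$ convexity gives $1-2v/k^2\ge\frac34(x-\ell)/(\ell_*-\ell)$, so $\sigma(\ell_*)=O(\ell_*)$. Also $\int_\ell^{\ell_*}|v'|\,d\sigma\le k^2$. Hence this interval contributes $O(k^2\ell_*^{r+1})=O(N_r)$ to the integral in \eqref{A1} below. For $x\ge\ell_*$ we have $d\sigma/dx=1+O(v/k^2)$ and $\sigma=O(x)$, and the term with $|v'|$ is handled by integration by parts. Thus
\begin{equation}\label{A1}
\int_\ell^d(x+\sigma)^r(v+x|v'|)\,d\sigma=O(N_r),\qquad\sigma(d)=d+O(N_0/P^2).
\end{equation}
Furthermore
\begin{equation}\label{A2}
M(k)=2\int_\ell^dh\,d\sigma+2\int_d^\infty h\,dx+O(P^{-2})=O(N_0).
\end{equation}

Next let $k'-k=O(1/k)$, and compare $M(k')$ with $M(k)$ using \eqref{M}. On $\kappa\le k/2$ the kernel $(1-\kappa^2/k^2)^{-1/2}$ changes by $O(k^{-2})$, while $\int_0^{k/2}\kappa|\lambda'|\,d\kappa=\int_{\ell_*}^\infty|h|\,dx=O(N_0)$. On $\kappa\ge k/2$ the kernel, extended by zero, changes in $L^1$ by $O(\sqrt{k|k'-k|})=O(1)$. Therefore
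\begin{equation}\label{A3}
M(k')-M(k)=O(N_0/P^2+\Lambda),\qquad\Lambda=\sup_{k/2\le\kappa\le2k}\kappa|\lambda'(\kappa)|.
\end{equation}
For large $\kappa$, $\ell(\kappa)$ is convex in $\kappa^2$. This gives $\kappa|\ell'(\kappa)|\le\frac83\ell(\kappa/2)$, and hence $\Lambda=O(N_0/P)$.

\medskip\noindent
\textbf{The trajectory.}
Take the solution of speed $P$ whose incoming asymptote is the first segment of the billiard path, and use the time $s=Pt$. Outside the strips $x<d$ along the walls, its acceleration is $O(P^{-2}(1+|s|)^{-2-\eps})$. We show inductively that it enters and leaves each strip with errors $O(P^{-2})$ in velocity and $O(N_0/P^2)$ in position and time.

Near the $j$th reflection point, $V=v_j(x)+U(x,y)$ with $U$ smooth and even in $x$. For as long as $s$ and $y$ remain in bounded ranges,
\[
dy/ds=-\cos\varphi_j+O(P^{-2}).
\]
If $d$ is small, then $-v_j'>|\partial_xU|$ in the strip. So $x$ is a convex function of $s$ and has a single minimum. Write this minimum as $\ell=\ell_j(k)$, and let $y_*$ be the value of $y$ there. On both branches
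\[
P^2(dx/ds)^2=k^2-2v_j(x)+O(x-\ell).
\]
At the entry point this gives $k=P\omega_j+O(1/P)$. By convexity, $k^2-2v_j(x)\ge ck^2(x-\ell)$ on $[\ell,d]$. Consequently, with $c_j=\cot\varphi_j$, on the two branches
\begin{equation}\label{A4}
|ds|=\omega_j^{-1}\bigl(1+O(P^{-2})\bigr)\,d\sigma,\qquad y=y_*\pm c_j\sigma+O(P^{-2}).
\end{equation}
By \eqref{A1}, the passage takes time $2d/\omega_j+O(N_0/P^2)$. This justifies the assumed bounds on $s$ and $y$, completes the induction, and shows that $y_*=y_j+O(N_0/P^2)$.

\medskip\noindent
\textbf{The integral.}
As $\Gamma$ is homogeneous in the velocity, \eqref{exact} also holds in the time $s$. The contribution from outside the strips, together with that of the smooth terms inside, converges by dominated convergence. Its limit $\mathcal R$ is the corresponding integral along the billiard path.

Put $\mathsf a(y)=\partial_xD(0,y)$, so that $e_j\mathsf a(y_j)=K_j(b)$. Since $D$ is odd in $x$,
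\[
F_j=\mathsf a(y)h_j(x)+O\bigl(x^2(v_j+x|v_j'|)\bigr),\qquad|F_j|+|\partial_yF_j|=O(v_j+x|v_j'|).
\]
By \eqref{A1} and \eqref{A4}, the singular term in the $j$th strip contributes
\[
e_j\int_\ell^d\bigl(F_j(x,y_*+c_j\sigma)+F_j(x,y_*-c_j\sigma)\bigr)\,d\sigma+O(N_0/P^2).
\]
Write the integrand as $2\mathsf a(y_*)h_j+E_j$. The terms linear in $\sigma$ cancel, so $E_j=O((x+\sigma)^2(v_j+x|v_j'|))$. Inserting \eqref{A2} and \eqref{A3} into \eqref{exact}, we arrive at
\begin{multline}\label{A5}
\cS(P)+\mathcal R+\sum_j\Bigl(e_j\int_\ell^dE_j\,d\sigma-2K_j\int_d^\infty h_j\,dx\Bigr)\\
=o(1)+O\Bigl(\sum_j\bigl(|M_j(P\omega_j)|\,N_0/P^2+\Lambda_j\bigr)\Bigr).
\end{multline}
Here $\int E_j\,d\sigma=O(N_2)$, $M_j=O(N_0)$ and $\Lambda_j=O(N_0/P)$. Hence $\cS(P)=O(N_2+N_0^2/P^2)$. Together with \eqref{A2} and the bounds on the $N_r$, this proves (a) and (b).

In case (c) the right hand side of \eqref{A5} tends to zero. Convexity gives $v_j'=O(x^{-3})$. The range $x\le\ell_*$ contributes $O(k^2\ell_*^3)=o(1)$ to $\int E_j\,d\sigma$. On the remaining range $E_j$ and $d\sigma/dx$ are bounded, and $\sigma(x)\to x$. So
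\begin{equation}\label{A6}
\int_\ell^dE_j\,d\sigma\to\int_0^d\bigl(F_j(x,y_j+c_jx)+F_j(x,y_j-c_jx)-2\mathsf a(y_j)h_j(x)\bigr)\,dx.
\end{equation}
Thus $\cS(P)$ converges.

Finally we integrate $\Gamma[T]$ along the unfolded line. Near the $j$th crossing, parametrize the line by the signed distance $x$ from the mirror. On the line write $D=\mathsf a(y_j)x+D_1$ and $2\partial_xD=2\mathsf a(y_j)+D_2$, where $D_1=O(x^2)$ and $D_2=O(x)$. The singular part of $\Gamma[T]\,ds$ is
\[
e_j\bigl(\mathsf a(y_j)(xT_j'+2T_j)+T_j'D_1+T_jD_2\bigr)\,dx.
\]
The distribution $xT_j'+2T_j$ has total mass $\mu_j$ and equals $h_j(|x|)$ off the origin. Its integral over $[-d,d]$ is therefore $\mu_j-2\int_d^\infty h_j$. The integral of $T_j'D_1+T_jD_2$ over $[-d,d]$ is a principal value, and it equals the limit in \eqref{A6}. The rest of the line integral is $\mathcal R$. Comparison with \eqref{A5} shows that the whole integral is $\sum_jK_j\mu_j-\cS(\infty)$. \hfill$\blacksquare$

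\begin{thebibliography}{99}

\bibitem{Mo} J.~Moser, Three integrable Hamiltonian systems connected with isospectral deformations, Adv. Math. 16 (1975) 197--220.

\bibitem{Ku} P.P.~Kulish, Factorization of the classical and the quantum $S$ matrix and conservation laws, Theor. Math. Phys. 26 (1976) 132--137.

\bibitem{Ru88} S.N.M.~Ruijsenaars, Action-angle maps and scattering theory for some finite-dimensional integrable systems I. The pure soliton case, Commun. Math. Phys. 115 (1988) 127--165.

\bibitem{Ru90} S.N.M.~Ruijsenaars, Finite-dimensional soliton systems, in: Integrable and Superintegrable Systems (B.~Kupershmidt, ed.), World Scientific, 1990, 165--206.

\bibitem{OP} M.A.~Olshanetsky, A.M.~Perelomov, Classical integrable finite-dimensional systems related to Lie algebras, Phys. Rep. 71 (1981) 313--400.

\bibitem{ST} R.~Sasaki, K.~Takasaki, Explicit solutions of the classical Calogero \& Sutherland systems for any root system, arXiv:hep-th/0510035.

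\bibitem{P1} B.G.~Pusztai, On the scattering theory of the classical hyperbolic $C_n$ Sutherland model, arXiv:1010.4663.

\bibitem{P2} B.G.~Pusztai, Scattering theory of the hyperbolic $BC_n$ Sutherland and the rational $BC_n$ Ruijsenaars--Schneider--van Diejen models, arXiv:1304.2462.

\bibitem{Hu} A.~Hubacher, Classical scattering theory in one dimension, Commun. Math. Phys. 123 (1989) 353--375.

\bibitem{KS} N.G.~Khimchenko, Ya.G.~Sinai, On the description of classical reflectionless potentials, Rep. Math. Phys. 20 (1984) 53--63.

\bibitem{Po} L.V.~Polterovich, Asymptotics of the scattering problem for a system of one-dimensional particles, Theor. Math. Phys. 59 (1984) 550--559.

\bibitem{OOS} H.~Ochiai, T.~Oshima, H.~Sekiguchi, Commuting families of symmetric differential operators, Proc. Japan Acad. Ser. A 70 (1994) 62--66.

\bibitem{Si} B.~Simon, Wave operators for classical particle scattering, Commun. Math. Phys. 23 (1971) 37--48.

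\bibitem{GZ} G.~Gorni, G.~Zampieri, Liouville--Arnold integrability for scattering under cone potentials, arXiv:1204.1716.

\bibitem{CHL} W.~Couwenberg, G.~Heckman, E.~Looijenga, On the geometry of the Calogero--Moser system, arXiv:math/0411362.

\bibitem{Et} P.~Etingof, Lectures on Calogero--Moser systems, arXiv:math/0606233.

\bibitem{Ca} F.~Calogero, On a functional equation connected with integrable many-body problems, Lett. Nuovo Cimento 16 (1976) 77--80.

\bibitem{P3} B.G.~Pusztai, Self-duality and scattering map for the hyperbolic van Diejen systems with two coupling parameters (with an appendix by S.~Ruijsenaars), arXiv:1701.08558.

\end{thebibliography}

\end{document}
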